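\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\conv}{\mathrm{Conv}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Counting the Chambers of Reflected Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passare, Rojas, and Shapiro obtained new multiplier sequences from two of the chambers cut out by all sign flips of the discriminant. They asked how to count such chambers, and whether there are $2^k$ of them in degree $k$. We show that there are more than $2^k$ for every $k\geq 4$, and that their number is $2^{k^2+O(k)}$. The same law holds in every dimension: for hypersurfaces of large degree in projective space, or in any fixed smooth projective toric variety, the number of chambers is $2^{m^2+O(m)}$, where $m$ is the number of monomials.
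\end{abstract}

\maketitle

\section{Introduction}
Fix the absolute values of the coefficients of a real polynomial and let the signs vary. One obtains a table that assigns to each choice of signs a number of real roots or, in several variables, the topological type of a real hypersurface. Viro's patchworking \cite{Vir} computes this table when the absolute values are very far apart. Passare, Rojas, and Shapiro \cite{PRS} studied two extreme univariate tables, in which the sign flips have as many, or as few, real roots as possible. They identified the corresponding classes of polynomials with components of the complement of the discriminant amoeba, and so found the diagonal operators preserving them. These classes are two cells of the following decomposition, on whose cells the table is constant.

\begin{dfn}
Let $A\subset\Z^n$ be finite and let $D$ be a polynomial in the coefficients of $\sum_{\al\in A}a_\al x^\al$. For $\eps\in\{\pm1\}^A$ write $\eps a:=(\eps_\al a_\al)_{\al\in A}$. A {\em chamber} of $D$ is a connected component of
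\[\{a\in\R_+^A \mid D(\eps a)\neq0 \text{ for all } \eps\in\{\pm1\}^A\},\]
where $\R_+:=(0,\infty)$. We let $N(D)$ denote the number of chambers.
\end{dfn}

When $D$ is a discriminant, the union of the hypersurfaces $D(\eps a)=0$ is called the {\em reflected discriminant}. Problem 1 of \cite{PRS} asks how to count its chambers. In particular, it asks whether $N(\Delta_k)=2^k$ for the discriminant $\Delta_k$ of $a_0+a_1x+\cdots+a_kx^k$. (By homogeneity, setting $a_k=1$ or $a_0=a_k=1$ does not change the count.) We answer the second question, and we answer the first up to a singly exponential factor for the classical discriminants in every dimension.

\begin{thm}\label{th:one}
For every $k\geq4$ we have $N(\Delta_k)>2^k$ and
\[2^{k^2-7k+13}\leq N(\Delta_k)\leq 2^{k^2+3k-4}.\]
\end{thm}

For general $A$, let $\Delta_A$ be the $A$-discriminant and $E_A$ the principal $A$-determinant of \cite{GKZ}. A lattice polytope is {\em smooth} if its toric variety is smooth.

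\begin{thm}\label{th:two}
Let $P\subset\R^n$ be an $n$-dimensional lattice polytope, $A:=dP\cap\Z^n$, and $m:=|A|$. Let $D=E_A$, or let $P$ be smooth and $D=\Delta_A$. There is a constant $K$, depending only on $P$, such that for all sufficiently large integers $d$,
\[2^{m^2-Km}\leq N(D)\leq 2^{m^2+Km}.\]
In particular, this holds for the discriminant of hypersurfaces of degree $d$ in $\mathbb{P}^n$, with $m=\binom{n+d}{n}$.
\end{thm}

Call $\ga\in\R_+^A$ a {\em multiplier} of a chamber $U$ if $\ga U\subseteq U$. The chambers with many multipliers, such as those studied in \cite{PRS}, turn out to be very rare.

\begin{corollary}\label{co:one}
In the setting of Theorem \ref{th:two}, all but a fraction $2^{-m^2+O(m)}$ of the chambers are mapped by $\Log$ into the amoeba of $D$ and have a set of multipliers with empty interior. At most $2^{k-1}$ chambers of $\Delta_k$ have a set of multipliers with nonempty interior.
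\end{corollary}

Earlier chamber counts for $A$-discriminants concern the discriminant itself, without reflections, mainly for $|A|=n+3$ \cite{DRRS,RR,DRT}. Lang, Shapiro, and Shustin \cite{LSS} bound the number of points in which the contour of an amoeba meets a line. The closest relative of our theorems is the count of threshold functions, that is, of regions cut out by the hyperplanes $\pm a_1\pm\cdots\pm a_m=0$. Zuev \cite{Zue} proved that their number is $2^{(1+o(1))m^2}$, and Kahn, Koml\'os, and Szemer\'edi \cite{KKS} sharpened this to $2^{m^2-m\log_2m+O(m)}$. No arrangement of $2^m$ hyperplanes in $\R^m$ has more regions than the latter bound. So reflected discriminants exceed every such arrangement by a factor $2^{m\log_2 m-O(m)}$, and linearizing at one singular polynomial cannot give our lower bounds.

\begin{remark}
The upper bounds follow from a theorem of Warren \cite{War}. For the lower bounds we use Viro's degenerations and the dominant-term test that goes back to Pellet and is now called lopsidedness \cite{Pur}. We also use the fact, familiar in threshold logic, that signed sums of rapidly decreasing numbers are ordered lexicographically. The new ingredient is a degeneration carrying $m-O(1)$ independent families of $2^{m-O(1)}$ ordered walls each.
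\end{remark}

In the next section we show how such families produce chambers, and then we construct them.

\section{Background on Discriminants and Their Chambers}
We use logarithmic coordinates on the positive orthant and write
\[f_{\eps,a}(u):=\sum_{\al\in A}\eps_\al a_\al e^{\langle\al,u\rangle},\qquad u\in\R^n.\]
Throughout, $m=|A|$ and $D$ is one of the polynomials in Theorems \ref{th:one} and \ref{th:two}. The {\em amoeba} of $D$ is the image of its zero set in the complex torus under the map $\Log$ that takes the logarithm of the absolute value of each coordinate.

We need the following facts from \cite[Ch.\ 9--11]{GKZ}. The polynomial $E_A$ has degree $(n+1)!\,\mathrm{vol}(\conv A)$ and is divisible by $\Delta_A$. It vanishes exactly when the part of $\sum a_\al x^\al$ supported on some face of $\conv A$ (possibly all of $\conv A$) has a singular zero in the complex torus. Along a path of real coefficients on which $E_A\neq0$, the zero set in $X:=\R^n$ moves by an ambient isotopy (see also \cite[\S3]{RR}). For $A=\{0,\ldots,k\}$ we have $E_A=\pm a_0a_k\Delta_k$. So $\Delta_k$ has the same chambers as $E_A$, and we take $X=\R$ for it as well.

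If $P$ is smooth and $d\geq2$, then $\Delta_A$ vanishes exactly when the hypersurface in the toric variety of $P$ is singular. For $D=\Delta_A$ we let $X$ be the real locus of this variety. It is a compact manifold containing the positive orthant $\R^n$ as an open subset. By Ehresmann's theorem, the zero set in $X$ again moves by an ambient isotopy along any path on which $D\neq0$.

\begin{lemma}\label{le:warren}
Let $s\geq\ell\geq1$, and let $H\subset\R^\ell$ be the union of the zero sets of $s$ polynomials of degree at most $q$, where $q\geq1$. If $H$ is invariant under sign changes of the coordinates, then $\R_+^\ell\setminus H$ has at most $2(4eqs/\ell)^\ell$ components.
\end{lemma}
\begin{proof}
By \cite[Thm.\ 2]{War}, $\R^\ell\setminus H$ has at most $\sum_{i=0}^\ell2(2q)^\ell2^i\binom si\leq2(4eqs/\ell)^\ell$ components. If a path in $\R^\ell\setminus H$ joins two points of $\R_+^\ell$, take absolute values of its coordinates and perturb slightly. This gives a path in $\R_+^\ell\setminus H$ joining the same points.
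\end{proof}

\subsection{Dominant Terms}
For $\al\in A$ and $a\in\R_+^A$ put
\[\rho_\al(a,u):=\sum_{\be\neq\al}\frac{a_\be}{a_\al}e^{\langle\be-\al,u\rangle},\qquad
\Omega_\al(a):=\{u\in\R^n\mid\rho_\al(a,u)<1\}.\]
The set $\Omega_\al(a)$ is convex, and $f_{\eps,a}$ has sign $\eps_\al$ on it. We call $\al$ {\em dominant} if $\Omega_\al(a)\neq\emptyset$. Two dominant points $\al,\be$ are {\em joined} for $f_{\eps,a}$ if $\Omega_\al(a)$ and $\Omega_\be(a)$ lie in the same component of the complement of the zero set in $X$.

\begin{lemma}\label{le:inv}
Let $U$ be a chamber, and let each of $\al,\be\in A$ be a vertex or an interior point of $\conv A$. If $\al$ and $\be$ are dominant for one $a\in U$, they are dominant for all $a\in U$. In that case, for each $\eps$, whether they are joined for $f_{\eps,a}$ does not depend on $a\in U$.
\end{lemma}
\begin{proof}
A vertex is always dominant. If $\al$ is interior, then $\min_u\rho_\al(a,u)$ is attained and is continuous in $a$. If this minimum equals $1$, then flipping the sign of $a_\al$ alone produces a singular zero, so $a\notin U$. This proves the first claim.

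Now take a path $a(t)$ in $U$, and an isotopy $\iota_t$ of $X$ carrying the zero set $Z_0$ of $f_{\eps,a(0)}$ to that of $f_{\eps,a(t)}$. A point $u\in\Omega_\al(a(t_0))$ stays in $\Omega_\al(a(t))$ for $t$ near $t_0$, and then $\iota_t^{-1}(u)$ moves in $X\setminus Z_0$. So the component of $X\setminus Z_0$ containing $\iota_t^{-1}(\Omega_\al(a(t)))$ is locally constant in $t$. The same holds for $\be$.
\end{proof}

\subsection{Supporting Results on Saddles}
Let $e_1,\ldots,e_n$ be the standard basis. We use the circuit $C:=C^-\cup C^+$, where
\[C^-:=\{e_1,-e_1\},\qquad C^+:=\{e_2,\ldots,e_n,-(e_2+\cdots+e_n)\}.\]
For $n=1$ this means $C^+=\{0\}$. Both $C^-$ and $C^+$ have barycenter $0$.

\begin{dfn}
A {\em layout} on $A$ consists of a function $h:A\to\R$, a finite set $\Sigma\subset\Z^n$ of {\em sites}, and sets $F_\si$ with $\si+C\subseteq F_\si\subseteq A$, such that for each $\si\in\Sigma$:
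\begin{enumerate}
\item[(L1)] there is an affine function $h_\si$ for which the {\em depth} $\de_\si:=h-h_\si$ vanishes on $\si+C$ and is positive on the rest of $A$;
\item[(L2)] the depths of the points of $A\setminus F_\si$ are distinct, and they exceed the depths of all points of $F_\si$.
\end{enumerate}
A {\em tie} at $\si$ is a triple $(\si;\al,\be)$, where the {\em ends} $\al\neq\be$ lie in $F_\si\setminus(\si+C)$ and $\de_\si(\al)=\de_\si(\be)$. A {\em test} is a site or a tie, and $\si(t)$ denotes the site of the test $t$.
\end{dfn}

Each test defines a linear form on $\R^A$. For $b\in\R^A$, let $\xi_\si(b)\in\R^n$ be the unique vector such that $b_\al-\langle\xi_\si(b),\al-\si\rangle$ is constant on $\si+C^+$ and constant on $\si+C^-$. The two constants are the averages $b_\si^\pm$ of $b$ over $\si+C^\pm$. Put
\[\ph_\si(b):=b_\si^+-b_\si^-,\qquad
\ph_{(\si;\al,\be)}(b):=b_\al-b_\be-\langle\xi_\si(b),\al-\be\rangle.\]
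A set $\cT$ of tests is {\em independent} if $\Sigma\subseteq\cT$ and the forms $\ph_t$, $t\in\cT$, are linearly independent.

In higher dimensions we need one more condition. Let $T_\si$ be the set of $\xi\in\R^n$ for which $\si+e_1$ or $\si-e_1$ minimizes $h-\langle\xi,\cdot\rangle$ on $A$. Let $G_\si\subseteq A$ consist of all minimizers for all $\xi\in T_\si$. The site $\si$ is {\em shielded} if the points $\si\pm e_1$ are interior to $\conv A$, $G_\si\subseteq F_\si$, and no tie at $\si$ belonging to $\cT$ has an end in $G_\si$.

\begin{prop}\label{pr:count}
Let $\cT$ be an independent set of tests in a layout on $A$. Suppose that $D=\Delta_k$, or that every site is shielded. Then
\[N(D)\geq\prod_{t\in\cT}(M_t+1),\qquad\text{where } M_t:=2^{m-|F_{\si(t)}|}.\]
\end{prop}

The proof rests on two lemmata, for which we first set up notation.

The ties of $\cT$ at a site $\si$ form a forest on $F_\si$, since a cycle would give a linear relation among their forms. So there is a sign vector $\pi_\si$ on $F_\si$ that is negative on $\si+C^-$, takes opposite values at the two ends of each of these ties, and is positive everywhere else. For a tie $t=(\si;\al,\be)\in\cT$, let $\pi_t$ be $\pi_\si$ with the signs at $\al$ and $\be$ reversed. For each $t\in\cT$, let $\cE_t\subset\{\pm1\}^A$ be the set of the $M_t$ extensions of $\pi_t$. We order $\cE_t$ lexicographically, reading the points of $A\setminus F_{\si(t)}$ by increasing depth.

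Our coefficients will be
\begin{equation}\label{eq:coef}
a_\al=e^{-\la h(\al)-b_\al}.
\end{equation}
Here $\la$ is large, and $b$ ranges over a compact set $B\subset\R^A$ on which
\begin{equation}\label{eq:B}
\tfrac12\leq ne^{-\ph_\si(b)}\leq6\quad\text{for all }\si\in\Sigma.
\end{equation}
All limits as $\la\to\infty$ below are uniform on $B$.

Let $\eps\in\cE_t$ and $\si=\si(t)$. Substitute $u=\la\nabla h_\si+\xi_\si(b)+v$, with $v=(v_1,v')\in\R\times\R^{n-1}$. After division by a positive function, $f_{\eps,a}$ becomes
\begin{equation}\label{eq:g}
g_\eps(v)=e^{-\ph_\si(b)}p(v')-2\cosh v_1+\sum_{\al\notin\si+C}z_\al e^{\langle\al-\si,v\rangle},
\end{equation}
where
\[p(v'):=\sum_{\ga\in C^+}e^{\langle\ga,v\rangle},\qquad z_\al:=\eps_\al c_\al(b)e^{-\la\de_\si(\al)},\qquad
c_\al(b):=e^{b_\si^--b_\al+\langle\xi_\si(b),\al-\si\rangle}.\]
Note that $c_\al/c_\be=e^{-\ph_{(\si;\al,\be)}}$ for every tie $(\si;\al,\be)$.

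For $n\geq2$ the function $p$ has positive definite Hessian, attains its minimum $n$ at $0$, and tends to infinity. Choose $r>0$ with $p(v')\geq20n$ for $\|v'\|\geq r$, and let $V:=\{|v_1|\leq2,\ \|v'\|\leq r\}$. For $n=1$ we have $p=1$ and take $V=[-2,2]$.

When $z$ is small, \eqref{eq:g} is strictly concave in $v_1$ and strictly convex in $v'$ on $V$. By the implicit function theorem it has a critical point $v^*$, which depends smoothly on $(b,z)$ and equals $0$ for $z=0$. We write
\[\Phi_\si(\eps):=g_\eps(v^*)=\max_{|v_1|\leq2}\ \min_{\|v'\|\leq r}g_\eps(v).\]
As a function of $(b,z)$, this saddle value equals $ne^{-\ph_\si(b)}-2$ at $z=0$. Its derivative with respect to $z_\al$ is $e^{\langle\al-\si,v^*\rangle}$, which tends to $1$ as $z\to0$.

\begin{lemma}\label{le:cuts}
One can choose $B$ so that the following holds for all large $\la$. Given any integers $0\leq j_t\leq M_t$, $t\in\cT$, there is a nonempty open set of $b\in B$ such that, for every $t$, the value $\Phi_{\si(t)}$ is negative on the first $j_t$ elements of $\cE_t$ and positive on the others.
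\end{lemma}
\begin{proof}
Take a subspace of $\R^A$ on which the $\ph_t$, $t\in\cT$, are coordinates. Let $B_0$ be the cube in it given by $|\ph_\si-\log(n/2)|\leq1$ for sites and $|\ph_t|\leq1$ for ties. Let $B$ be a compact neighborhood of $B_0$ in $\R^A$ satisfying \eqref{eq:B}.

Fix $t$, put $\si=\si(t)$, and list $\cE_t$ as $\eps^1<\cdots<\eps^{M_t}$. If $\eps<\eps'$ first differ at $\al$, then by (L2) the term of $\al$ dominates $g_{\eps'}-g_\eps$ on $V$ for large $\la$. Hence $\Phi_\si(\eps^1)<\cdots<\Phi_\si(\eps^{M_t})$. Define a continuous function of $b$ by
\[\Psi_t:=\begin{cases}
\Phi_\si(\eps^1)-e^{-\la^2}&\text{if } j_t=0,\\
\frac12\bigl(\Phi_\si(\eps^{j_t})+\Phi_\si(\eps^{j_t+1})\bigr)&\text{if } 0<j_t<M_t,\\
\Phi_\si(\eps^{M_t})+e^{-\la^2}&\text{if } j_t=M_t.
\end{cases}\]
The required strict inequalities hold at any common zero of the $\Psi_t$ in $B_0$, and hence near it. So it suffices to find such a zero.

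For a site $\si$ we have $\Psi_\si\to ne^{-\ph_\si}-2$. Consider a tie $t=(\si;\al,\be)$ whose ends have depth $\de$. Passing from any element of $\cE_\si$ to any element of $\cE_t$ changes $z_\al$ by $\pm2c_\al e^{-\la\de}$ and $z_\be$ by $\mp2c_\be e^{-\la\de}$, with signs determined by $\pi_\si$. It does not change the other coordinates in $F_\si$, and by (L2) it changes those outside $F_\si$ by $o(e^{-\la\de})$. The mean value theorem therefore gives
\[e^{\la\de}(\Psi_t-\Psi_\si)\longrightarrow\pm2(c_\al-c_\be)=\pm2c_\be\bigl(e^{-\ph_t}-1\bigr).\]
So, for large $\la$, each of the functions $\Psi_\si$ and $e^{\la\de}(\Psi_t-\Psi_\si)$ has constant and opposite signs on the two facets of $B_0$ belonging to its own coordinate. By the Poincar\'e--Miranda theorem these functions have a common zero in $B_0$.
\end{proof}

\begin{lemma}\label{le:saddle}
Assume the hypotheses of Proposition \ref{pr:count}. Let $\la$ be large, $b\in B$, $\eps\in\cE_t$, and $\si=\si(t)$. Then $\si+e_1$ and $\si-e_1$ are dominant. They are joined for $f_{\eps,a}$ if $\Phi_\si(\eps)<0$, and they are not joined if $\Phi_\si(\eps)>0$.
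\end{lemma}
\begin{proof}
Choose $\eta>0$ with $2\eta|\al_1-\si_1|<\de_\si(\al)$ for all $\al\in A\setminus(\si+C)$. On the segment $v'=0$, $|v_1|\leq\eta\la$, every term of the last sum in \eqref{eq:g} tends to $0$. So the endpoints $w_\pm$ of this segment lie in $\Omega_{\si\pm e_1}(a)$. Since $2\cosh2>7$, the bound \eqref{eq:B} also shows that $g_\eps<0$ on the two parts of the segment where $|v_1|\geq2$.

Suppose $\Phi_\si(\eps)<0$. The minimizers of $g_\eps$ on the slices $v_1=\mathrm{const}$ of $V$ form a path on which $g_\eps<0$. By convexity in $v'$, its ends can be connected to $(\pm2,0)$ within $\{g_\eps<0\}$. Thus $w_+$ and $w_-$ are connected within $\{g_\eps<0\}$.

Suppose $\Phi_\si(\eps)>0$. If $D=\Delta_k$, then $X=\R$ and $v^*$ lies between $w_-$ and $w_+$, so we are done. Otherwise $\si$ is shielded, and $T_\si$ is compact because $\si\pm e_1$ are interior. Choose a compact neighborhood $T'$ of $T_\si$ such that, for all $\xi\in T'$, the value of $h-\langle\xi,\cdot\rangle$ at each point outside $G_\si$ exceeds the smaller of its values at $\si\pm e_1$.

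Let $q(u)$ be the sum of the absolute values of the two terms of $f_{\eps,a}$ with exponents $\si\pm e_1$. On $\la T'$, the terms with exponents outside $G_\si$ are $o(q)$. By shielding, all terms with exponents in $G_\si\setminus\{\si\pm e_1\}$ are positive. Since $\partial T'$ is compact and disjoint from $T_\si$, the sum of these positive terms divided by $q$ tends to infinity uniformly on $\la\,\partial T'$. So $f_{\eps,a}>0$ on $\la\,\partial T'$.

We have $\nabla h_\si\pm\eta e_1\in T_\si$, so $w_\pm\in\la T'$ for large $\la$. The components of $\{f_{\eps,a}<0\}$ through $w_\pm$ thus lie in $\la T'$. Being bounded, they are also components of the complement of the zero set in $X$. Finally, consider the hyperplane $v_1=v_1^*$, which separates $w_+$ from $w_-$. On its intersection with $V$ we have $g_\eps\geq\Phi_\si(\eps)>0$. On the rest of its intersection with $\la T'$ we have $g_\eps\geq10-(1+o(1))\,2\cosh2>0$. So the two components are distinct.
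\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:count}]
Fix a large $\la$. For each vector $(j_t)$, choose $b$ in the open set of Lemma \ref{le:cuts} so that the point \eqref{eq:coef} lies in a chamber. If two vectors differ at $t$, then for some $\eps\in\cE_t$ the value $\Phi_{\si(t)}(\eps)$ has opposite signs at the two corresponding points. By Lemmata \ref{le:saddle} and \ref{le:inv}, these points lie in different chambers.
\end{proof}

\subsection{Finding Rigid Layouts}
To use Proposition \ref{pr:count} we need small sets $F_\si$ and nearly $m$ independent tests. Thus many depths must coincide near each site, and none may coincide far from it. We achieve this by a bounded perturbation of a paraboloid with irrational coefficients.

\begin{prop}\label{pr:layout}
Let $A=dP\cap\Z^n$ with $d$ large. There is a layout on $A$ and an independent set of at least $m-(n^2+n+1)$ tests such that every site is shielded and every $|F_\si|$ is bounded by a constant depending only on $P$.
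\end{prop}
\begin{proof}
Fix an inner product $x\cdot y$ on $\R^n$ for which the numbers $e_i\cdot e_j$, $i\leq j$, are linearly independent over $\mathbb{Q}$. Lengths $|x|$ and distances in this proof refer to it. Since $P$ is a convex body, there is a $c\in(0,\frac14)$, independent of $d$, with the following {\em cone property}: for each $x\in dP$ there is a unit vector $\nu(x)$ such that the ball of radius $ct$ about $x+t\nu(x)$ lies in $dP$ for $0\leq t\leq cd$.

We choose a large even integer $L$, then $R$ large compared with $L$, and then $d$ large. The constants in $O(\cdot)$ depend only on $P$ and the inner product, and not on $L$, $R$, or $d$.

\smallskip
{\em Step 1: The sites.}
Let $P'$ be the convex set of points of $dP$ at distance at least $c_1L$ from its boundary. Call $\si\in L\Z^n$ {\em inner} if the cube $\si+[-L/2,L/2]^n$ meets $P'$. Let $\Sigma$ be the union of the {\em blocks} $\si+L\{-1,0,1\}^n$ over all inner $\si$. We take $c_1=O(1)$ so large that all sites lie in $dP$, at distance at least $L$ from its boundary.

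By the cone property, each point of $dP$ is within $O(L)$ of an inner site. Since $P'$ is connected, any two blocks are linked by a chain of blocks in which consecutive members share a translate of $\{0,L\}^n$. For each site $\tau$, fix an inner site
\[\tau^*=\tau+R\nu(\tau)+O(L).\]

\smallskip
{\em Step 2: Heights on the circuits.}
For a site $\si$ put
\[h_\si(\al):=\tfrac12|\si|^2-L\,e_1\cdot\Bigl\lfloor\frac{\si}{3L}\Bigr\rfloor+\si\cdot(\al-\si),\]
where the floor is taken in each coordinate. The circuits $\si+C$ are disjoint, and we set $h:=h_\si$ on $\si+C$. Let $s:=e_1/3$. Wherever $h$ is defined, we write
\[h(\al)=\tfrac12|\al|^2-s\cdot\al+\kappa(\al).\]
Expanding gives
\begin{equation}\label{eq:depth}
\de_\si(\al)=\tfrac12|\al-\si|^2-s\cdot(\al-\si)+\kappa(\al)-\theta(\si),
\end{equation}
where $\theta(\si):=L\,e_1\cdot\bigl(\frac{\si}{3L}-\lfloor\frac{\si}{3L}\rfloor\bigr)$. The function $\theta$ is $O(L)$ and takes at most $3^n$ values. Hence, on the circuits, $\kappa$ is $O(L)$ and takes its values in a finite set independent of $d$.

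\smallskip
{\em Step 3: The remaining heights.}
To {\em attach} a new point $p$ to a point $\be$ {\em at} the site $\si$ means to define $h(p):=h(\be)+\si\cdot(p-\be)$. This gives $\de_\si(p)=\de_\si(\be)$, or equivalently
\begin{equation}\label{eq:attach}
\kappa(p)=\kappa(\be)+\tfrac12|\be-\si|^2-\tfrac12|p-\si|^2-s\cdot(\be-p).
\end{equation}
We record $(\si;p,\be)$ as a tie. (The sets $F_\si$ will be chosen to contain the ends of all recorded ties.) There are three constructions.

\smallskip
(a) Take any $\om\in L\{-1,0,1\}^n\setminus\{0\}$, any site $\tau$ with $\tau\pm\om\in\Sigma$, and any $j\in\{1,\ldots,n\}$. Choose a lattice point $p$ within $cR/4$ of $\tau^*$, and attach it to $\tau+e_1$ at $\tau^*$. Attach $p+e_j$ to $p$ at $\tau+\om$, and attach $p-e_j$ to $p$ at $\tau-\om$. Then $h(p+e_j)-h(p-e_j)=2\tau\cdot e_j$. So we may record the additional tie $(\tau;p+e_j,p-e_j)$.

\smallskip
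(b) Take any two sites $\tau$ and $\tau+\om$ with $\om=Le_i$. Put $\be:=\tau+e_1$ and $\be':=\be+\om$. By Step 2, for some $\chi\in\{0,1\}$,
\[h(\be')-h(\be)=\om\cdot(\tau^*+y),\qquad\text{where } y:=\tau-\tau^*+\om/2+\chi e_1\in\Z^n.\]
Choose a lattice point $p$ within $cR/4$ of $\tau^*-y/2$, and put $p':=p+y$. Attach $p$ to $\be$ and $p'$ to $\be'$, both at $\tau^*$. Then $h(p')-h(p)=(\tau^*+\om)\cdot y$. Since $\tau^*$ is inner, $\tau^*+\om$ is a site, and we record the additional tie $(\tau^*+\om;p',p)$.

\smallskip
(c) For each point $p\in A$ not yet used, choose an inner site $\si$ within $O(L)$ of $p$, and attach $p$ to $\si^*+e_1$ at $\si$.

\smallskip
We must check that the choices in (a) and (b) are possible. The new points lie within $cR/4+O(L)$ of a point $\tau+t\nu(\tau)$ with $t\in\{R/2,R,3R/2\}$. By the cone property they lie in $A$, at distance at least $cR/8$ from the boundary of $dP$. Make the choices one at a time. Each time, the number of candidates for $p$ is at least a constant times $R^n$. Each site accounts for $O(1)$ points in its circuit and in (a) and (b), all within $O(R)$ of it. So only $O((R/L)^n)$ candidates would cause a point to be used twice, and for large $L$ we can avoid them.

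Every attachment to a circuit point has $|\be-\si|=R+O(L)$ and $|p-\si|\leq0.6R$. By \eqref{eq:attach} it gives $\kappa(p)\geq0.32R^2-O(LR)$. The two further attachments in (a) change $\kappa$ by $O(R)$. Therefore
\begin{equation}\label{eq:deep}
\kappa\geq R^2/4\quad\text{outside the circuits.}
\end{equation}
The integer vectors $\be-\si$ and $p-\si$ in \eqref{eq:attach} have length $O(R)$, and each point is at most two attachments away from a circuit. So $\kappa$ takes its values on all of $A$ in a finite set independent of $d$.

Condition (L1) now follows from \eqref{eq:depth}. On other circuits the quadratic term dominates because $L$ is large, and outside the circuits we use \eqref{eq:deep}. Each recorded tie has an end outside the circuits, so its depth is at least $R^2/4-O(L)$. Its depth is also $O(R^2)$.

\smallskip
{\em Step 4: Distant depths are distinct.}
Suppose $\al\neq\be$ and $\de_\si(\al)=\de_\si(\be)$. By \eqref{eq:depth},
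\[x\cdot x'=2\bigl(\kappa(\be)-\kappa(\al)\bigr),\qquad x:=\al-\be,\quad x':=\al+\be-2\si-2s.\]
Here $x\in\Z^n\setminus\{0\}$, and $x'\in\frac13\Z^n\setminus\{0\}$ because $2s\notin\Z^n$. By our choice of inner product, the number $x\cdot x'$ determines the rational tensor $x\otimes x'+x'\otimes x$. The norm of this tensor is at least $\sqrt2\,|x|\,|x'|$. Since $\kappa$ takes finitely many values, $|x|\,|x'|$ is bounded independently of $d$. Both factors are bounded away from $0$, so both are bounded. Hence $\al-\si$, $\be-\si$, and the common depth are bounded independently of $d$.

\smallskip
{\em Step 5: Shielding.}
The points $\si\pm e_1$ are interior to $dP$ by Step 1. Let $\xi\in T_\si$, write $\langle\xi,\ga\rangle=x\cdot\ga$ for all $\ga$, and let $\al\in\{\si\pm e_1\}$ be a minimizer. Whenever $\al\pm\ell e_i\in A$, minimality gives
\[\pm\ell\,e_i\cdot(\al-s-x)+\tfrac12\ell^2|e_i|^2+\kappa(\al\pm\ell e_i)-\kappa(\al)\geq0.\]
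Taking $\ell=1$ bounds $|x-\si|$ independently of $d$. If $\si$ is inner we can take $\ell=L$. All points involved then lie on circuits, and we get $|x-\si|=O(L)$.

Any minimizer $\be$ for $\xi$ satisfies $\de_\si(\be)=(x-\si)\cdot(\be-\al)$. Comparing with \eqref{eq:depth} and using $\kappa\geq-O(L)$, we get $|\be-\si|=O(|x-\si|+L)$. So $\de_\si$ is bounded on $G_\si$ independently of $d$, and it is $O(L^2)$ on $G_\si$ when $\si$ is inner. By Step 3, no recorded tie at an inner site $\si$ has an end in $G_\si$.

For a recorded tie at any other site, both ends are new points from (a) or (b). Such a point $p$ is at distance at least $cR/8$ from the boundary. It is therefore a convex combination $\sum\mu_i\be_i$ of circuit points $\be_i\in\Sigma+e_1$ with $|\be_i-p|=O(L)$. By \eqref{eq:deep},
\[\sum\mu_ih(\be_i)=\tfrac12|p|^2-s\cdot p+O(L^2)<h(p).\]
So $p$ minimizes no function $h-\langle\xi,\cdot\rangle$, and it lies in no $G_\si$.

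Now choose $\de_0$, independent of $d$, larger than the depth bounds found in Steps 3--5. Put $F_\si:=\{\al\in A\mid\de_\si(\al)\leq\de_0\}$. Then (L2) holds by Step 4, and $|F_\si|$ is bounded independently of $d$ by \eqref{eq:depth}. Every site is shielded for any set of tests consisting of sites and recorded ties.

\smallskip
{\em Step 6: The rank.}
Let $W\subseteq\R^A$ be the common kernel of the forms of all sites and all recorded ties, and let $b\in W$. The three ties among $p-e_j$, $p$, $p+e_j$ in (a) give
\[\langle\xi_{\tau+\om}(b)+\xi_{\tau-\om}(b)-2\xi_\tau(b),e_j\rangle=0.\]
The cases $\om=Le_i$ show that $\tau\mapsto\xi_\tau(b)$ is affine in each coordinate separately on every block. The cases $\om=L(e_i+e_{i'})$, $i\neq i'$, then show that it is affine on every block. By Step 1 it is a single affine map on $\Sigma$. Such maps form a space of dimension $n^2+n$.

If this affine map is zero, then $b$ is constant on each circuit and takes equal values at the two ends of each recorded tie. Construction (b) links all the circuits, and every other point is linked to a circuit. So $b$ is constant. Hence $\dim W\leq n^2+n+1$.

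The forms $\ph_\si$ are linearly independent, because their supports are disjoint. Extending them by recorded ties to a basis of the span of all these forms gives the required set of tests.
\end{proof}

\section{The Proofs of the Main Results}

\subsection{Theorem 1}
Let $A=\{0,\ldots,k\}$. Take as sites the odd integers $\si$ with $1\leq\si\leq k-1$, and put
\[h(\al):=\sum_{i\geq1}2^i(\al-2i)_+,\qquad\text{where } x_+:=\max(x,0).\]
This function is convex, and its corners are the positive even integers, so (L1) holds. At the site $\si=2j-1$, the depths to the right and to the left of the circuit are
\[\de_\si(\si+1+l)=\sum_{i\geq0}2^{j+i}(l-2i)_+,\qquad
\de_\si(\si-1-l)=\sum_{i=0}^{j-2}2^{j-1-i}(l-2i)_+.\]
Both increase strictly with $l$. The right depths are multiples of $2^j$, and the first is $2^j$. The first two left depths are $2^{j-1}$ and $2^j$.

For $3\leq l\leq2j-2$, the last nonzero summand of the left depth has index $i=\lceil l/2\rceil-1\geq1$. It equals $2^{j-1-i}$ for odd $l$ and $2^{j-i}$ for even $l$. In either case, all earlier summands are multiples of twice the last one. So this depth is not a multiple of $2^j$. Hence the only coincidence of positive depths is $\de_\si(\si+2)=\de_\si(\si-3)=2^j$.

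If $3\leq\si\leq k-2$, take $F_\si:=\{\si-3,\ldots,\si+2\}$ and use the two tests $\si$ and $(\si;\si+2,\si-3)$. For $\si=1$, and for $\si=k-1$ when $k$ is even, take $F_\si:=\{\si-1,\si,\si+1\}$ and use the test $\si$ alone. Then (L2) holds. The last coordinate occurring in $\ph_\si$ is $b_{\si+1}$, and the last one occurring in $\ph_{(\si;\si+2,\si-3)}$ is $b_{\si+2}$. These are all different, so the tests are independent. Proposition \ref{pr:count} gives
\[N(\Delta_k)\geq\begin{cases}
(2^{k-2}+1)^2(2^{k-5}+1)^{k-4}&\text{for even } k\geq4,\\
(2^{k-2}+1)(2^{k-5}+1)^{k-3}&\text{for odd } k\geq5.
\end{cases}\]
Both expressions are at least $2^{k^2-7k+13}$, which exceeds $2^k$ for $k\geq6$. In the two remaining cases they give $N(\Delta_4)\geq25>2^4$ and $N(\Delta_5)\geq36>2^5$.

For the upper bound, use the two homogeneities of $\Delta_k$ to set $a_0=a_k=1$. The substitutions $f\mapsto-f$ and $x\mapsto-x$ preserve the discriminant, so there are at most $2^{k-1}$ different reflected hypersurfaces. Lemma \ref{le:warren}, with $\ell=k-1$, $q=2k-2$, and $s=2^{k-1}$, gives
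\[N(\Delta_k)\leq2\bigl(8e\cdot2^{k-1}\bigr)^{k-1}\leq2^{(k+4)(k-1)}.\]
This completes the proof. \qed

\subsection{Theorem 2}
Propositions \ref{pr:count} and \ref{pr:layout} give
\[N(D)\geq2^{(m-K_1)(m-n^2-n-1)}\]
for a constant $K_1$ depending only on $P$. On the other hand, $\deg D\leq(n+1)!\,\mathrm{vol}(dP)=O(m)$. Lemma \ref{le:warren}, with $\ell=m$ and $s=2^m$, therefore gives
\[N(D)\leq2\bigl(4e\,2^m\deg D/m\bigr)^m=2^{m^2+O(m)}.\]
The statement about $\mathbb{P}^n$ is the case where $P$ is the standard simplex. \qed

\subsection{Corollary 1}
Each component of the complement of the amoeba lies in the image of a single chamber. By \cite{FPT}, the number of these components is at most the number of lattice points in the Newton polytope of $D$. This is at most $\binom{\deg D+m}{m}=2^{O(m)}$. All other chambers are mapped into the amoeba.

For a vertex $v$ of the Newton polytope, let $\Gamma_v\subset\R_+^A$ be the set where the term of $D$ with exponent $v$ is larger in absolute value than the sum of the absolute values of all other terms. Then $\Log\,\Gamma_v$ is convex and disjoint from the amoeba, so $\Gamma_v$ lies in a single chamber.

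Suppose the set of multipliers of a chamber $U$ has nonempty interior. Then it contains a $\ga$ for which the linear form $\Log\,\ga$ is maximized on the Newton polytope at a single vertex $v$. For $a\in U$ and large $j$ we have $\ga^ja\in U\cap\Gamma_v$. So $U$ is the chamber containing $\Gamma_v$, and it is not mapped into the amoeba. The first assertion now follows from Theorem \ref{th:two}. The second follows because the Newton polytope of $\Delta_k$ has $2^{k-1}$ vertices \cite[Ch.\ 12]{GKZ}. \qed

\section{Future Directions}
Our results determine $N(D)$ up to a singly exponential factor, but they do not give an exact count.

\medskip\noindent
{\bf Problem 1.} {\em Does $(\log_2N(\Delta_k)-k^2)/k$ converge? By Theorem \ref{th:one}, its limit points lie in $[-7,3]$.}

\medskip\noindent
{\bf Problem 2.} {\em Is $N(\Delta_A)\leq2^{O(|A|^2)}$ for all finite $A\subset\Z$, uniformly in the exponents?}

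\medskip\noindent
For sparse $A$ the degree of $\Delta_A$ is not bounded in terms of $|A|$, so Lemma \ref{le:warren} does not answer the second question.

\end{document}
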